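\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Abar}{\overline{\mathsf{A}}}
\newcommand{\Dbar}{\overline{\Delta}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ia}[1]{\langle #1\rangle}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\HI}{\mathsf{HavocInv}[\Delta,\A]}
\newcommand{\ring}{\mathsf{ring}}
\newcommand{\chain}{\mathsf{chain}}
\newcommand{\tok}{\mathit{tok}}
\newcommand{\idle}{\mathit{idle}}
\newcommand{\pin}{\mathit{in}}
\newcommand{\pout}{\mathit{out}}

\begin{document}

\title{A Short Proof that Havoc Invariance\\ Reduces to Entailment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
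\maketitle

\begin{abstract}
A formula of Configuration Logic describes a family of networks of
finite-state processes by means of inductive definitions. It is
\emph{havoc invariant} if firing an interaction never leads out of the
family. Bozga, Bueri and Iosif reduced havoc invariance of tight
formul{\ae} to entailment, keeping the shape of the definitions, and
derived a $2\mathsf{EXP}$ bound for a large fragment. Their proof uses
tree automata and a transducer that follows chains of equalities. We
give a direct proof with the same bounds: we mark the variables that
denote the participants of an interaction, and tightness guarantees
that the marks are right. We also make explicit a condition on the
states of free variables that the original proof needs. Without it, no
reduction that changes only state atoms exists, but a second short
construction reduces every instance to entailment in polynomial time.
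\end{abstract}

\section{Introduction}

Parameterized verification deals with systems made of any number of
copies of a finite-state process, and its difficulty depends on how
the copies are wired together (see \cite{Bloem} for a survey). In a
reconfigurable system, a program modifies the wiring while the
processes keep running. Ahrens, Bozga, Iosif and Katoen \cite{ABIK}
verify such programs in a Hoare logic whose assertions, in the style
of Separation Logic \cite{Reynolds}, describe networks by inductive
definitions. Interactions may fire between any two commands, so an
intermediate assertion is usable only if no firing can falsify it.
Such an assertion is called \emph{havoc invariant}.

The main theorem of Bozga, Bueri and Iosif \cite{BBI} (Theorem~1 of
the arXiv version) concerns \emph{tight} formul{\ae}, in whose models
interactions join only components that are present. It reduces havoc
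invariance of such a formula to finitely many entailments, over
definitions of the same shape as the given ones. The reduction is
polynomial when arities, interaction sizes and the number of predicate
atoms per rule are bounded, and simply exponential in general. Because
the shape is kept, a known decision procedure for entailment
\cite{BBIdec} can be applied to the result. The proof translates the
definitions into a tree automaton, applies a tree transducer that
simulates one firing, and translates the image back. Most of the work
is in the transducer. An interaction and its participants may be
created far apart in the tree, and the transducer must establish that
they are connected by chains of equalities, which can go up and down
the tree many times.

We show that these chains need not be followed. To fire an interaction
with $n$ participants, we mark its variables $1,\ldots,n$, require the
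two sides of each equality to have the same mark, and require each
mark to appear on exactly one component. Nothing here says that
variables with the same mark are equal. But in a tight formula, the
$i$-th variable of the interaction is equated with \emph{some}
component; that component then has mark $i$, and there is only one
such. The conditions on marks can be checked rule by rule, so the new
definitions can be written down directly. The whole proof is three
short lemmas and a count (Theorem~\ref{thm:main}).

One point of the statement needs care. The transducer of \cite{BBI}
updates a state atom only where it stands next to the atom that
creates the component. The original proof thus presupposes that states
are specified in this way, although the theorem does not say so. We
assume less, namely that a formula which prescribes the state of a
\emph{free} variable also equates that variable with a present
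component. We call such formul{\ae} \emph{grounded}. The decidable
fragment is grounded, so its upper bounds are recovered in full
(Theorem~\ref{thm:complexity}). The condition cannot be removed: on
tight formul{\ae} in general, the construction of \cite{BBI} gives
wrong answers (Example~\ref{ex:ungrounded}), and no reduction that
changes only state atoms exists (Proposition~\ref{prop:needed}). If
the guarantee on shape is given up, the reduction holds for all
formul{\ae}, tight or not, and is always polynomial
(Theorem~\ref{thm:general}).

\smallskip\noindent\textbf{Related Work}
Havoc invariance was introduced in \cite{ABIK}, with proof rules for
establishing it by hand. The only earlier proof of the reduction that
we know is the one in \cite{BBI}. From it we take the plan of defining
the one-step successors of a formula, and the observation that
tightness forces chains of equalities to exist (Lemma~1 there), which
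we reprove by the same device of moving variables to fresh components.
That device also underlies the canonical models of \cite{BBIZ}.
Annotating the nonterminals of a grammar with finite information goes
back to Bar-Hillel, Perles and Shamir \cite{BPS} and is standard for
graph grammars \cite{CE}. Theorem~\ref{thm:general} adapts Floyd's
axiom for assignments \cite{Floyd}, which names the overwritten value
by an existential variable. Proposition~\ref{prop:needed} encodes
words as paths, like the undecidability proof in \cite{BBI}.

\subsection{A Motivating Example}

Let processes have the transitions $\tok\tr{\pout}\idle$ and
$\idle\tr{\pin}\tok$. The following rules describe the rings that
carry a single token. Here $[x]@q$ is a component $x$ in state $q$,
and $\ia{x.\pout,z.\pin}$ is an interaction between two ports.
\begin{align*}
\ring() &\leftarrow \exists x\exists y.\ \ia{y.\pout,x.\pin} * \chain(x,y)\\
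\chain(x,y) &\leftarrow \exists z.\ [x]@\idle * \ia{x.\pout,z.\pin} * \chain(z,y)\\
\chain(x,y) &\leftarrow [x]@\tok * x=y
\end{align*}
The interaction in the first rule passes the token from $y$ to $x$,
but the state of $y$ is set arbitrarily many rules later. We give the
sender the mark $1$, the receiver the mark $2$, and the other
components no mark ($\bot$). Each predicate records the marks of its
parameters and the set of marked components that it must create.
Marked components receive their new states, and $k$ ranges over
$\{\bot,1\}$:
\begin{align*}
\overline{\ring}() &\leftarrow \exists x\exists y.\ \ia{y.\pout,x.\pin} * \chain_{(2,1),\{1,2\}}(x,y)\\
\chain_{(2,1),\{1,2\}}(x,y) &\leftarrow \exists z.\ [x]@\tok * \ia{x.\pout,z.\pin} * \chain_{(k,1),\{1\}}(z,y)\\
\chain_{(\bot,1),\{1\}}(x,y) &\leftarrow \exists z.\ [x]@\idle * \ia{x.\pout,z.\pin} * \chain_{(k,1),\{1\}}(z,y)\\
\chain_{(1,1),\{1\}}(x,y) &\leftarrow [x]@\idle * x=y
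\end{align*}
These rules describe the rings after one step, so $\ring()$ is havoc
invariant exactly when $\overline{\ring}()$ entails $\ring()$.

\section{Definitions}

We work in the setting of \cite{BBI}. We write $[i,j]$ for
$\{i,\ldots,j\}$ and $f[a_i\leftarrow b_i]_i$ for the function $f$
updated at the points $a_i$. Bold letters denote tuples, to which
functions are applied entrywise.

\subsection{Configurations}

Fix a countably infinite set $\mathbb{C}$ of \emph{components} and a
\emph{behavior}, given by finite sets $\mathcal{P}$ of \emph{ports}
and $\mathcal{Q}$ of \emph{states} and by \emph{transitions}
$q\tr{p}q'$. The behavior is not part of the input.

\begin{definition}
An \emph{interaction} of \emph{type} $(p_1,\ldots,p_n)\in\mathcal{P}^n$,
$n\geq1$, is a sequence $(c_i,p_i)_{i\in[1,n]}$ with pairwise distinct
components $c_i$. A \emph{configuration} $\gamma=(\C,\I,\varrho)$
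consists of a finite set $\C$ of \emph{present} components, a finite
set $\I$ of interactions, and a map
$\varrho:\mathbb{C}\to\mathcal{Q}$ that takes each value infinitely
often. It is \emph{tight} if all components that occur in $\I$ are
present.
\end{definition}

\subsection{Configuration Logic}

Formul{\ae} are built with $*$ and $\exists$ from $\mathsf{emp}$,
\emph{component atoms} $[y]$, \emph{interaction atoms}
$\ia{z_1.p_1,\ldots,z_n.p_n}$, \emph{state atoms} $y@q$, equalities
$y=z$, disequalities $y\neq z$ and \emph{predicate atoms} $\B(\bz)$.
We abbreviate $[y]*y@q$ by $[y]@q$. A formula without quantifiers and
predicate atoms is called \emph{qpf}. A \emph{store} $\nu$ maps
variables to components. It gives $[y]$ the value $\nu(y)$, and
$\ia{z_1.p_1,\ldots,z_n.p_n}$ the value $(\nu(z_i),p_i)_i$. The pair
$((\C,\I,\varrho),\nu)$ \emph{satisfies} a qpf formula if
\begin{itemize}
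\item its component atoms have pairwise distinct values, which make up $\C$;
\item its interaction atoms have pairwise distinct values, which make up $\I$;
\item its (dis)equalities are true under $\nu$, and
$\varrho(\nu(y))=q$ for each of its state atoms $y@q$.
\end{itemize}

A \emph{set of inductive definitions} (SID) $\Delta$ is a finite set
of \emph{rules}
\begin{equation}\label{eq:rule}
\B(\bx)\leftarrow\exists\by.\ \phi*\B_1(\bz_1)*\cdots*\B_h(\bz_h),
\end{equation}
where $\phi$ is qpf, $h\geq0$, and every variable of the body is in
$\bx$ or $\by$. The entries of $\bx$ are pairwise distinct and are
called \emph{parameters}. Those of $\bz_1,\ldots,\bz_h$ are called
\emph{arguments}. We write $\#(\Delta)$ for the largest arity of a
defined predicate, $\mathsf{N}(\Delta)$ for the largest length $n$ of
an interaction atom, and $\mathsf{H}(\Delta)$ for the largest $h$.

An \emph{unfolding} of a formula is a qpf formula obtained from it by
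repeatedly replacing an atom $\B(\bw)$ with the body of a rule for
$\B$, with $\bw$ substituted for $\bx$. Bound variables are given
fresh names and their quantifiers are dropped. A pair $(\gamma,\nu)$
is a \emph{model} of $\psi$ if it satisfies some unfolding of $\psi$,
after $\nu$ is changed outside the free variables of $\psi$. This is
the usual inductive semantics, with all choices of rules and witnesses
made at once. We write $\psi\models_\Delta\psi'$ if all models of
$\psi$ are models of $\psi'$. A predicate $\A$ is \emph{tight} if all
models of $\A(\bx)$ have tight configurations.

\subsection{The Havoc Invariance Problem}

Let $(c_i,p_i)_{i\in[1,n]}\in\I$, and let $q_i\tr{p_i}q_i'$ be
transitions with $q_i=\varrho(c_i)$. \emph{Firing} the interaction
with these transitions is the \emph{step}
$(\C,\I,\varrho)\leadsto(\C,\I,\varrho[c_i\leftarrow q_i']_i)$.

\begin{definition}
$\HI$ holds if $(\gamma',\nu)$ is a model of $\A(\bx)$ whenever
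$(\gamma,\nu)$ is one and $\gamma\leadsto^*\gamma'$.
\end{definition}

Call $(\gamma',\nu)$ a \emph{successor} of $\A$ if
$\gamma\leadsto\gamma'$ for some model $(\gamma,\nu)$ of $\A(\bx)$. By
induction on the number of steps,
\begin{equation}\label{eq:onestep}
\HI \text{ holds iff every successor of $\A$ is a model of $\A(\bx)$.}
\end{equation}

\section{From Havoc Invariance to Entailment}

By (\ref{eq:onestep}), it is enough to write rules that define the
successors of $\A$. We first draw the one consequence of tightness
that we need. We then describe the successors by marking unfoldings,
and finally mark the rules themselves.

\subsection{Unfoldings of Tight Formul{\ae}}

Two variables are \emph{linked} in a qpf formula if a possibly empty
chain of its equality atoms joins them. A \emph{class} is an
equivalence class of this relation. A variable, or its class, is
\emph{anchored} if it is linked to the variable of a component atom.

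\begin{definition}
A predicate $\A$ is \emph{grounded} if, in each satisfiable unfolding
of $\A(\bx)$, every variable of $\bx$ that is linked to the variable
of a state atom is anchored.
\end{definition}

This is automatic if state atoms occur in $\Delta$ only in the form
$[y]@q$, and also if $\A$ has no parameters. Until the end of
\S\ref{sec:main}, $\A$ is tight and grounded.

\begin{lemma}\label{lem:anchor}
Let $\Psi$ be an unfolding of $\A(\bx)$ in which state atoms on linked
variables name the same state. Suppose that $(\gamma,\nu)$ satisfies
$\Psi$ once the state atoms on unanchored variables are deleted. Then
all variables of interaction atoms of $\Psi$ are anchored. Moreover,
$\nu$ can be changed outside $\bx$ so that $(\gamma,\nu)$ satisfies
$\Psi$ and every unanchored variable of a state atom denotes an absent
component.
\end{lemma}
\begin{proof}
Let $\gamma=(\C,\I,\varrho)$. Call a class \emph{stray} if it is
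unanchored and contains a variable of a state or interaction atom.
Obtain $\nu^\circ$ from $\nu$ by sending each stray class to a
component of its own, which is not the $\nu$-value of any variable of
$\Psi$ and is in the state named by the state atoms on the class, if
there are any. This is possible because $\varrho$ takes each value
infinitely often. The chosen components are absent.

Under $\nu^\circ$, linked variables still have equal values, variables
of $\Psi$ with distinct values still have distinct values, component
atoms keep their values, and all state atoms are true. So
$((\C,\I^\circ,\varrho),\nu^\circ)$ satisfies $\Psi$, where $\I^\circ$
is the set of new values of the interaction atoms. This is a model of
$\A(\bx)$, hence tight, so no stray class meets an interaction atom.
This proves the first claim and shows that $\I^\circ=\I$. Each stray
class therefore contains the variable of a state atom and, as $\A$ is
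grounded, no variable of $\bx$. Thus $\nu^\circ$ is the required
store. \qed
\end{proof}

\subsection{Encoding Havoc Steps by Markings}

A \emph{move} is a tuple of transitions
$m=(q_i\tr{p_i}q_i')_{i\in[1,n]}$ such that $\Delta$ contains an
interaction atom of type $(p_1,\ldots,p_n)$. Every step from a model
of $\A(\bx)$ uses a move. In the next definition, the set $J$ lists
what a formula contributes to the step: $i\geq1$ stands for the $i$-th
participant, and $0$ for the interaction itself.

\begin{definition}\label{def:marking}
Fix a move $m$ as above and $J\subseteq[0,n]$. A \emph{$J$-marking} of
a qpf formula $\phi$ is a map $\mu$ from variables to
$\{\bot,1,\ldots,n\}$ such that, for all $i\in[1,n]$:
\begin{enumerate}
\item[(M1)] $\mu(y)=\mu(z)$ for each equality $y=z$ of $\phi$;
\item[(M2)] $q=q_i$ for each state atom $y@q$ of $\phi$ with $\mu(y)=i$;
\item[(M3)] $\phi$ has exactly one component atom $[y]$ with $\mu(y)=i$
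if $i\in J$, and none otherwise;
\item[(M4)] if $0\in J$, then $\phi$ has an atom
$\ia{z_1.p_1,\ldots,z_n.p_n}$ with
$\mu(z_1,\ldots,z_n)=(1,\ldots,n)$.
\end{enumerate}
A variable $y$ is \emph{marked} if $\mu(y)\neq\bot$, and $\mu$ is
\emph{full} if $J=[0,n]$. The formula $\phi^\mu$ is obtained from
$\phi$ by deleting the state atoms on marked variables and then
replacing each $[y]$ with $\mu(y)=i$ by $[y]@q_i'$.
\end{definition}

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item If $\mu$ is a full marking of an unfolding $\Psi$ of $\A(\bx)$,
for some move, then every model of $\Psi^\mu$ is a successor of $\A$.
\item Every successor of $\A$, after its store is changed outside
$\bx$, satisfies such a formula $\Psi^\mu$ in which only anchored
variables are marked.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(\gamma',\nu)$ satisfy $\Psi^\mu$, with
$\gamma'=(\C,\I,\varrho')$, and let $c_i$ be the value of the
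component atom with mark $i$. The $c_i$ are pairwise distinct and
$\varrho'(c_i)=q_i'$. Put
$\gamma=(\C,\I,\varrho'[c_i\leftarrow q_i]_i)$. An anchored variable
has the same mark and the same value as some component atom, and
distinct component atoms have distinct values. So, by (M3),
\begin{equation}\label{eq:key}
\mu(y)=i \iff \nu(y)=c_i \qquad\text{for every anchored } y.
\end{equation}
Hence the state atoms of $\Psi$ on anchored variables are true in
$\gamma$: the marked ones by (M2), and the unmarked ones because they
are kept in $\Psi^\mu$ and concern no $c_i$. State atoms on linked
variables name the same state: by (M2) if these are marked, and
because both atoms are true in $\gamma'$ if they are not. The atoms of
other kinds are the same in $\Psi$ and $\Psi^\mu$, and do not depend
on states. By Lemma~\ref{lem:anchor}, $(\gamma,\nu)$ is a model of
$\A(\bx)$ and the variables $z_i$ in (M4) are anchored. Now
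(\ref{eq:key}) gives $\nu(z_i)=c_i$. So $(c_i,p_i)_i\in\I$, and firing
it takes $\gamma$ to $\gamma'$.

(2) Let $(\gamma,\nu)$ be a model of $\A(\bx)$, and let $\gamma'$ be
obtained by firing $(c_i,p_i)_i$ with the move $m$. By
Lemma~\ref{lem:anchor}, we may assume that $(\gamma,\nu)$ satisfies an
unfolding $\Psi$ in which the variables of interaction atoms are
anchored and the unanchored variables of state atoms denote absent
components. Give the mark $i$ to the anchored variables of value
$c_i$, and mark nothing else. Then (M1) and (M2) are clear, (M3) holds
because $c_i$ is present, and (M4) holds because the fired interaction
is the value of an interaction atom. A state atom on an unmarked
variable concerns no $c_i$, so it survives the step. The added state
atoms are true because $c_i$ is now in state $q_i'$. Thus
$(\gamma',\nu)$ satisfies $\Psi^\mu$. \qed
\end{proof}

We now pass from unfoldings to rules. For a rule (\ref{eq:rule}), call
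a marking of $\phi$ \emph{lean} if each marked variable of the rule is
linked in $\phi$ to a parameter, an argument, or the variable of a
component atom. This restriction serves only to keep the number of
markings small.

\begin{definition}\label{def:dbar}
The SID $\Dbar$ consists of $\Delta$ and the following rules for new
predicates. For each move $m$ of length $n$, each rule (\ref{eq:rule})
of $\Delta$, all disjoint $J_0,\ldots,J_h\subseteq[0,n]$ with union
$J$, and each lean $J_0$-marking $\mu$ of $\phi$, it has the rule
\[
\B^m_{\mu(\bx),J}(\bx)\leftarrow\exists\by.\ \phi^\mu*
(\B_1)^m_{\mu(\bz_1),J_1}(\bz_1)*\cdots*(\B_h)^m_{\mu(\bz_h),J_h}(\bz_h).
\]
\end{definition}

\begin{lemma}\label{lem:rules}
Fix a move $m$ of length $n$. Every unfolding of an atom
$\A^m_{\kappa,[0,n]}(\bx)$ has the form $\Psi^\mu$, where $\mu$ is a
full marking of an unfolding $\Psi$ of $\A(\bx)$. Conversely, every
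such $\Psi^\mu$ in which only anchored variables are marked is an
unfolding of $\A^m_{\mu(\bx),[0,n]}(\bx)$.
\end{lemma}
\begin{proof}
Two facts are immediate from Definition~\ref{def:marking}. First,
$\mu$ is a $J$-marking of $\phi_0*\cdots*\phi_h$ iff $J$ splits into
disjoint sets $J_\ell$ such that $\mu$ is a $J_\ell$-marking of each
$\phi_\ell$; then
$(\phi_0*\cdots*\phi_h)^\mu=\phi_0^\mu*\cdots*\phi_h^\mu$. Second, for
a substitution $\sigma$ of variables, $\mu$ is a $J$-marking of
$\phi\sigma$ iff $\mu\circ\sigma$ is a $J$-marking of $\phi$; then
$(\phi\sigma)^\mu=\phi^{\mu\circ\sigma}\sigma$.

Ignore leanness for a moment. We claim that, for any assignment
$\theta$ of marks to the variables of $\bw$, the unfoldings of
$\B^m_{\theta(\bw),J}(\bw)$ are exactly the $\Psi^\mu$, where $\Psi$
is an unfolding of $\B(\bw)$ and $\mu$ is a $J$-marking of $\Psi$ that
extends $\theta$. Indeed, $\Psi$ has the form
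$\phi\sigma*\Psi_1*\cdots*\Psi_h$, where $\sigma$ instantiates a rule
(\ref{eq:rule}) and $\Psi_\ell$ is an unfolding of
$\B_\ell(\sigma(\bz_\ell))$, whose variables outside
$\sigma(\bz_\ell)$ are fresh. By the two facts, giving $\mu$ amounts
to giving a splitting of $J$, a $J_0$-marking of $\phi$ that assigns
$\theta(\bw)$ to the parameters, and $J_\ell$-markings of the
$\Psi_\ell$ that agree with it on the arguments. The first two items
specify a rule for $\B^m_{\theta(\bw),J}$, and the claim follows by
induction on the unfolding.

Leanness only removes rules, which gives the first assertion. For the
second, consider a rule used in $\Psi$, and a class of its formula
$\phi$ with no parameter, argument or variable of a component atom.
Its variables receive fresh names that occur nowhere else in $\Psi$.
So it is an unanchored class of $\Psi$, and is not marked. Hence all
the markings of rules induced by $\mu$ are lean. \qed
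\end{proof}

\subsection{The Main Result}\label{sec:main}

It remains to say in what sense $\Dbar$ has the shape of $\Delta$.

\begin{definition}
A SID $\Dbar\supseteq\Delta$ is a \emph{state variant} of $\Delta$ if
there is an arity-preserving map $\pi$ from the predicates of $\Dbar$
to those of $\Delta$, fixing the latter, such that each rule of
$\Dbar\setminus\Delta$ defines a new predicate and, after renaming by
$\pi$, differs from a rule of $\Delta$ only in its state atoms. We
call $\B$ a \emph{copy} of $\pi(\B)$.
\end{definition}

In \cite{BBI}, sameness of shape is written $\Delta\approx\Dbar$,
relative to an arity-preserving equivalence $\sim$ on predicates. It
asks that each rule of either SID have a counterpart in the other,
with $\sim$-equivalent predicates in corresponding places, and with an
equivalent part $\exists\by.\,\phi$ once state atoms are dropped. A
state variant satisfies this, with $\B\sim\B'$ iff $\pi(\B)=\pi(\B')$.
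It also keeps the arguments of predicate atoms, on which $\approx$ is
silent. The construction of \cite{BBI} keeps them too, up to auxiliary
variables, and its application to the decidable fragment relies on
this.

\begin{theorem}\label{thm:main}
Given a SID $\Delta$ and a tight, grounded predicate $\A$, one can
compute a state variant $\Dbar$ of $\Delta$ and copies
$\Abar_1,\ldots,\Abar_p$ of $\A$ such that
\[
\HI \iff \Abar_i(\bx)\models_{\Delta\cup\Dbar}\A(\bx)\ \text{ for all } i\in[1,p].
\]
In particular, $\Delta\approx\Dbar$ and $\Abar_i\sim\A$. The time
taken is polynomial if $\#(\Delta)$, $\mathsf{N}(\Delta)$ and
$\mathsf{H}(\Delta)$ are bounded by constants, and simply exponential
in general.
\end{theorem}
\begin{proof}
Take $\Dbar$ from Definition~\ref{def:dbar}; it is a state variant
with $\pi(\B^m_{\kappa,J})=\B$. Let the $\Abar_i$ be the predicates
$\A^m_{\kappa,[0,n]}$, for all moves $m$ and tuples of marks $\kappa$.
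By Lemmas~\ref{lem:step} and~\ref{lem:rules}, their models together
are exactly the successors of $\A$. The models of $\A$ are unchanged,
so (\ref{eq:onestep}) gives the equivalence.

Let $s$ be the size of $\Delta$ and $t$ the constant number of
transitions, and put $a=\#(\Delta)$, $N=\mathsf{N}(\Delta)$,
$H=\mathsf{H}(\Delta)$. Rules that use an undefined predicate occur in
no unfolding and need not be marked. There are at most $s\,t^N$ moves,
$s$ rules and $(H+2)^{N+1}$ choices of $J_0,\ldots,J_h$. A lean
marking is determined by the marks of the at most $(H+1)a$ parameters
and arguments, and by the component atom, if any, that has mark $i$,
for each $i$. This leaves at most
\[
s^2\,t^N\,(H+2)^{N+1}\,(N+1)^{(H+1)a}\,(s+1)^N
\]
candidate rules, each of which is tested and written in polynomial
time. The number is polynomial in $s$ if $a$, $N$ and $H$ are bounded,
and at most $2^{\mathrm{poly}(s)}$ always. \qed
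\end{proof}

Giving one new predicate all the rules of the $\Abar_i$ turns the $p$
entailments into a single one.

\subsection{Arbitrary Formul{\ae}}

The proof of Theorem~\ref{thm:main} is complete. We now turn to the
predicates that it leaves out, beginning with what goes wrong for
them.

\begin{example}\label{ex:ungrounded}
Let $q_0\tr{t}q_1$ be the only transition, and let $\A$ have the two
rules $\A(x)\leftarrow\exists y.\ [y]@q*\ia{y.t}*x@q_0$, for
$q\in\{q_0,q_1\}$. Then $\A$ is tight but not grounded. It is not
havoc invariant, since $x$ and $y$ may denote the same component, and
then firing falsifies $x@q_0$. Yet the transducer of \cite{BBI} merely
rewrites $[y]@q_0$ into $[y]@q_1$, and the resulting formula entails
$\A(x)$. \hfill$\blacksquare$
\end{example}

If we may add parameters and (dis)equalities, no hypothesis is needed.

\begin{theorem}\label{thm:general}
For every SID $\Delta$ and predicate $\A$, one can compute in
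polynomial time a SID $\Dbar$ and predicates $\Abar_1,\ldots,\Abar_p$
such that $\HI$ holds iff
$\Abar_i(\bx)\models_{\Delta\cup\Dbar}\A(\bx)$ for all $i\in[1,p]$.
\end{theorem}
\begin{proof}
Fix the type $\tau=(p_1,\ldots,p_n)$ of an interaction atom of
$\Delta$, and $n$-tuples $\bu$, $\bw$ of new variables. The $u_i$ will
name the participants, and $w_i$ any component that is now in the
state that $u_i$ had before the step. Introduce the rules
\begin{align*}
\mathsf{Was}^\tau_q(y,\bu,\bw)&\leftarrow y=u_i*w_i@q
  &&\text{for } q\in\mathcal{Q},\ i\in[1,n],\\
\mathsf{Was}^\tau_q(y,\bu,\bw)&\leftarrow y@q*y\neq u_1*\cdots*y\neq u_n
  &&\text{for } q\in\mathcal{Q},\\
\mathsf{Fire}_p(w,u)&\leftarrow w@q*u@q'
  &&\text{for each transition } q\tr{p}q'.
\end{align*}
For each rule (\ref{eq:rule}), give $\B^\tau(\bx,\bu,\bw)$ the same
body, with each $y@q$ replaced by $\mathsf{Was}^\tau_q(y,\bu,\bw)$ and
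each $\B_\ell(\bz_\ell)$ by $\B_\ell^\tau(\bz_\ell,\bu,\bw)$. Give
$\B^{\tau!}(\bx,\bu,\bw)$ every body obtained from this one either by
changing one $\B_\ell^\tau$ into $\B_\ell^{\tau!}$, or by choosing one
of its atoms $\ia{z_1.p_1,\ldots,z_n.p_n}$ and adding
$z_1=u_1*\cdots*z_n=u_n$.

Let $\gamma'=(\C,\I,\varrho')$ and $c_i=\nu(u_i)$. The atom
$\B^{\tau!}(\bx,\bu,\bw)$ forces $(c_i,p_i)_i\in\I$, so we may assume
that the $c_i$ are distinct. Put
$\varrho=\varrho'[c_i\leftarrow\varrho'(\nu(w_i))]_i$ and
$\gamma=(\C,\I,\varrho)$. Then $\mathsf{Was}^\tau_q(y,\bu,\bw)$ is
true under $\varrho'$ iff $y@q$ is true under $\varrho$. By induction
on unfoldings, $(\gamma',\nu)$ is a model of $\B^\tau(\bx,\bu,\bw)$
iff $(\gamma,\nu)$ is a model of $\B(\bx)$, and it is a model of
$\B^{\tau!}(\bx,\bu,\bw)$ iff in addition $(c_i,p_i)_i\in\I$. As every
state is taken by some component, the rule
\[
\Abar_\tau(\bx)\leftarrow\exists\bu\,\exists\bw.\ \A^{\tau!}(\bx,\bu,\bw)*
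\mathsf{Fire}_{p_1}(w_1,u_1)*\cdots*\mathsf{Fire}_{p_n}(w_n,u_n)
\]
defines exactly the successors of $\A$ by interactions of type $\tau$.
The rules for all $\tau$ have polynomial total size, and
(\ref{eq:onestep}) applies. \qed
\end{proof}

\section{Decidability and Complexity}

We first show that groundedness cannot be dropped from
Theorem~\ref{thm:main}. We use two known facts. It is undecidable
whether a context-free grammar without empty right-hand sides
generates all of $\{a,b\}^+$ \cite{BPS}. It is decidable whether a
given predicate atom has a model under a given SID \cite{BBIdec}.

\begin{proposition}\label{prop:needed}
For some behavior, no algorithm computes, from each SID $\Delta$ and
tight predicate $\A$, a state variant $\Dbar$ and copies $\Abar_i$ of
$\A$ that satisfy the equivalence of Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
Take ports $a,b,r,t$, states $q_0,q_1$ and the single transition
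$q_0\tr{t}q_1$. Encode a grammar $G$ as above, with start symbol $S$,
by the following rules, for $e\in\{a,b\}$ and each production
$X\to Y_1\cdots Y_k$:
\begin{align*}
\mathsf{P}_e(x,y)&\leftarrow[y]*\ia{x.e,y.r},\\
\mathsf{P}_X(x_0,x_k)&\leftarrow\exists x_1\ldots\exists x_{k-1}.\
  \mathsf{P}_{Y_1}(x_0,x_1)*\cdots*\mathsf{P}_{Y_k}(x_{k-1},x_k),\\
\mathsf{L}_G(x)&\leftarrow\exists y.\ [x]*\ia{x.t}*\mathsf{P}_S(x,y).
\end{align*}
The models of $\mathsf{L}_G(x)$ are the paths that start at $x$ and
spell a word generated by $G$, with arbitrary states. Let $U$ be a
grammar for $\{a,b\}^+$ with other nonterminals, and define the tight
predicate $\A$ by
\[
\A(x)\leftarrow\exists y.\ x@q_0*\mathsf{L}_U(y),\qquad
\A(x)\leftarrow\mathsf{L}_G(x).
\]
The only possible step takes the start of the path from $q_0$ to
$q_1$. It falsifies the first body exactly when $x$ is that start, and
then the result is a model of $\A(x)$ iff $G$ generates the word
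spelled. So $\HI$ holds iff $G$ generates $\{a,b\}^+$, which is
undecidable.

However, $\Abar(x)\models_{\Dbar}\A(x)$ is decidable for every state
variant $\Dbar$ and copy $\Abar$ of $\A$. The definitions of
$\mathsf{L}_U$ and $\mathsf{L}_G$ have no state atoms, so their copies
can only lose models. Hence a body of $\Abar$ entails $\A(x)$ if it
comes from the second rule, or if it comes from the first and contains
$x@q_0$. Any model of one of the remaining bodies is still a model
when $x$ is sent to an absent component in state $q_1$, and it is then
not a model of $\A(x)$. So the entailment holds iff none of the
remaining bodies has a model, which is decidable. \qed
\end{proof}

The proposition is about state variants. We claim nothing about
reductions for ungrounded predicates that would meet the letter of
$\approx$ by rewiring the rules.

We now derive the upper bounds of \cite{BBI}, which concern the
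following fragment. The \emph{profile} of $\Delta$ is the pointwise
largest map $\lambda$ from predicates to sets of parameter positions
such that, in each rule (\ref{eq:rule}) and for each
$i\in\lambda(\B_\ell)$, the $i$-th entry of $\bz_\ell$ is some $x_j$
with $j\in\lambda(\B)$. Call the parameters $x_j$ with
$j\in\lambda(\B)$ \emph{persistent}.

\begin{definition}
A SID is $\mathsf{PCR}$ if each of its rules (\ref{eq:rule}) is
\begin{enumerate}
\item \emph{progressing}: $\phi$ consists of $[x_1]$, possibly with a
state,\footnote{The definition in \cite{BBI} does not list the state
atom on $x_1$, but its examples of such rules have one.} interaction
atoms that contain $x_1$, and (dis)equalities; and the arguments are
exactly the variables of $\bx$ and $\by$ other than $x_1$;
\item \emph{connected}: the first entry of each $\bz_\ell$ occurs in
an interaction atom of $\phi$ together with $x_1$ or a persistent
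parameter;
\item \emph{e-restricted}: each disequality contains a persistent
parameter.
\end{enumerate}
A predicate has \emph{bounded degree} if there is a bound, over all
its models, on the number of interactions in which one component
occurs.
\end{definition}

\begin{theorem}[{\cite[\S6]{BBIdec}}]\label{thm:entl}
For $\mathsf{PCR}$ SIDs $\Delta$ and predicates $\B$ of bounded
degree, deciding $\B(\bx)\models_\Delta\B'(\bx)$ is in $2\mathsf{EXP}$
if $\#(\Delta)$ and $\mathsf{N}(\Delta)$ are bounded by constants, and
in $4\mathsf{EXP}$ in general.
\end{theorem}

\begin{theorem}\label{thm:complexity}
For $\mathsf{PCR}$ SIDs $\Delta$ and predicates $\A$ of bounded
degree, $\HI$ is in $2\mathsf{EXP}$ if $\#(\Delta)$,
$\mathsf{N}(\Delta)$ and $\mathsf{H}(\Delta)$ are bounded by
constants, and in $5\mathsf{EXP}$ in general.
\end{theorem}
\begin{proof}
Each variable of a progressing rule is either $x_1$ or an argument. By
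induction, every variable of an unfolding occurs in a component atom.
So $\A$ is tight and grounded, and Theorem~\ref{thm:main} applies. The
SID $\Dbar$ is progressing, since $\phi^\mu$ differs from $\phi$ only
in the state of $x_1$. If $\lambda$ is the profile of $\Delta$, then
$\lambda\circ\pi$ meets the defining condition for $\Dbar$ and is thus
contained in its profile. Hence $\Dbar$ is also connected and
e-restricted. Each $\Abar_i$ has bounded degree, as its models are
successors of $\A$ and steps do not change interactions. Finally,
$\#$ and $\mathsf{N}$ are the same for $\Dbar$ as for $\Delta$. It
remains to apply Theorem~\ref{thm:entl} to polynomially many
entailments of polynomial size in the first case, and to exponentially
many of exponential size in the second. \qed
\end{proof}

\section{Conclusions}

Tightness already ensures that every variable of an interaction is
equated with a component, so a reduction from havoc invariance to
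entailment does not have to verify this. It only has to tell the
participants apart, and locally consistent marks suffice for that.
This yields the reduction of \cite{BBI} and its upper bounds without
automata. Tightness and groundedness serve only to keep the shape of
the definitions: when parameters may be added, every instance reduces
to entailment in polynomial time.

\end{document}
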